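\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}[section]

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\bn}{{\bf n}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{A short proof of the existence of ergodic automorphisms in ergodic
$\Z^d$-actions on compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a finitely generated abelian group of automorphisms acting
ergodically on a compact group $K$. Raja proved that $\Gamma$ contains an
ergodic automorphism if its centralizer in $\Aut(K)$ satisfies the descending
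chain condition on $K$. We give a short proof, by one Noetherian induction on
quotients of $K$, which needs neither distality nor the structure theory of
compact groups. It also shows that the non-ergodic elements are exactly those
whose exponent vectors lie in a certain finite union of proper rational
subspaces.
\end{abstract}

\section{Introduction}

This note concerns commuting automorphisms of a compact group $K$. Groups are
Hausdorff but need not be metrizable, automorphisms and representations are
continuous, and $\Aut(K)$ is the automorphism group of $K$.

\begin{definition}
A subgroup $\Gamma$ of $\Aut(K)$ is \emph{ergodic} if every $\Gamma$-invariant
Borel set has normalized Haar measure $0$ or $1$. An automorphism is ergodic if
the cyclic group it generates is ergodic.
\end{definition}

One may ask when ergodicity of a group is witnessed by a single element. The
basic result is due to Berend \cite{Be}; for automorphisms it reads as follows.

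\medskip
\noindent{\bf Berend's Theorem:} If $K$ is a compact connected abelian group of
finite dimension, then every ergodic abelian subgroup of $\Aut(K)$ has an
ergodic element.
\medskip

Extensions to some non-abelian acting groups are in \cite{BG} and \cite{Ra1}.
For general $K$ a finiteness assumption is necessary, as this version of
Example 1.2 of \cite{Ra2} shows.

\begin{example}
Fix an ergodic automorphism $\tau$ of the $2$-torus. Let $K$ be the product of
copies of the $2$-torus indexed by the non-zero $(a,b)\in\Z^2$, and let $(m,n)$
act on the copy with index $(a,b)$ by $\tau^{am+bn}$. Every non-trivial
character of $K$ has an infinite orbit, so the action is ergodic (Lemma
\ref{crit} below). But each $(m,n)$ acts trivially on one of the copies, and so
is not ergodic.
\end{example}

\begin{definition}
A subgroup of $\Aut(K)$ has the \emph{descending chain condition} (DCC) on $K$
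if every decreasing sequence of closed subgroups invariant under it is
eventually constant.
\end{definition}

This condition was studied by Kitchens and Schmidt \cite{KS}. Schmidt showed
that an ergodic $\Z^d$-action with DCC on a compact \emph{abelian} group has an
ergodic element (see \cite{Sc1} and Section 6 of \cite{Sc2}). Write $Z(\Gamma)$
for the centralizer of $\Gamma$ in $\Aut(K)$, called the center of the action
in \cite{Ra2}. The main result of that paper (Theorem 4.1) is the following.

\medskip
\noindent{\bf Raja's Theorem:} Let $\alpha_1,\dots,\alpha_d$ be commuting
automorphisms of a compact metrizable group $K$, generating an ergodic group
$\Gamma$. If $Z(\Gamma)$ has DCC on $K$, then
$\alpha_1^{n_1}\cdots\alpha_d^{n_d}$ is ergodic for some positive integers
$n_1,\dots,n_d$.
\medskip

The proof in \cite{Ra2}, the only earlier one we know for non-abelian $K$,
rests on distal actions. It constructs a largest ergodic subgroup with distal
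quotient. It shows that finitely many commuting distal automorphisms generate a
distal group, treating totally disconnected, abelian and connected groups
separately, the last by means of maximal pro-tori. Two inductions along series
of subgroups then produce the ergodic element.

Here we prove the theorem without any of these steps, using only the elementary
representation theory of compact groups. The idea is as follows. Take a maximal
quotient of $K$ whose non-ergodic elements make up finitely many subspaces. If
it misses a non-ergodic element, then a representation with stabilizer of
maximal rank gives a second quotient, whose non-ergodic elements make up just
one subspace. The direct product of the two is again a quotient of $K$, which
contradicts maximality. The result, Theorem \ref{main}, is somewhat stronger
than Raja's: it describes all the ergodic elements, and it needs the chain
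condition only for normal subgroups.

The argument is modelled on the fact that a Noetherian module has finitely many
associated primes, with a maximal stabilizer in the place of a maximal
annihilator. Associated primes are the tool in \cite{Sc1,Sc2}, and for abelian
$K$ on which $\Gamma$ has DCC our description of the ergodic elements can be
read off from Schmidt's results. Passing to the common kernel of the
representations fixed by a subgroup is a device used in the proof of
Proposition 2.1 of \cite{Ra1}. Our contribution is the induction in Proposition
\ref{finite}, which works for abelian and non-abelian $K$ alike.

\section{Ergodic actions}

In this section we express ergodicity in terms of stabilizers of
representations and prove two lemmas on quotients.

Let $\hat K$ be the set of equivalence classes of irreducible unitary
representations of $K$, and let $1$ be the trivial class. We do not distinguish
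a representation from its class. The group $\Aut(K)$ acts on representations by
$\alpha\pi=\pi\circ\alpha^{-1}$. Besides the Stone--Weierstrass theorem, we use
the following textbook facts (see Section 27 of \cite{HR}).

\begin{enumerate}
\item[(A)] A finite-dimensional unitary representation is a direct sum of
irreducible constituents, which are unique up to order and equivalence.

\item[(B)] (Peter--Weyl) Every $\pi\in\hat K$ is finite-dimensional, and
$L^2(K)$ is the orthogonal sum of the spaces $\cE_\pi$, $\pi\in\hat K$, where
$\cE_\pi$ is spanned by the matrix coefficients of $\pi$. In particular,
$\hat K=\{1\}$ only if $K$ is trivial.

\item[(C)] For compact groups $G$ and $H$, the outer tensor product is a
bijection from $\hat G\times\hat H$ onto $\widehat{G\times H}$.
\end{enumerate}

The next criterion is well known (Theorem 2.1 of \cite{Be}). We include the
usual proof.

\begin{lemma}\label{crit}
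A countable subgroup of $\Aut(K)$ is ergodic if and only if every $\pi\ne1$ in
$\hat K$ has an infinite orbit under it.
\end{lemma}

\begin{proof}
Ergodicity means that the invariant functions in $L^2(K)$ are constant. The
unitary operator $f\mapsto f\circ\alpha^{-1}$ maps $\cE_\pi$ onto
$\cE_{\alpha\pi}$. If $\pi\neq1$ has a finite orbit, the sum of the traces of
the members of that orbit is a non-constant invariant function. Conversely, if
$f=\sum_\pi f_\pi$ is invariant, with $f_\pi\in\cE_\pi$, then the numbers
$\|f_\pi\|$ are square-summable and constant along orbits. So $f_\pi=0$
whenever the orbit of $\pi$ is infinite.
\end{proof}

From now on $\Gamma$ is generated by commuting automorphisms
$\alpha_1,\dots,\alpha_d$, where $d\geq 1$, and
$\alpha^{\bn}=\alpha_1^{n_1}\cdots\alpha_d^{n_d}$ for $\bn\in\Z^d$. For
$\pi\in\hat K$ put
\[
V(\pi)=\operatorname{span}_{\Q}\{\bn\in\Z^d\mid\alpha^{\bn}\pi=\pi\}
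\subseteq\Q^d .
\]
An integer vector $\bn$ lies in $V(\pi)$ exactly when some positive power of
$\alpha^{\bn}$ fixes $\pi$, and $V(\pi)=\Q^d$ exactly when the $\Gamma$-orbit
of $\pi$ is finite. So Lemma \ref{crit} gives
\begin{align}
\alpha^{\bn}\text{ is ergodic}&\iff \bn\notin V(\pi)\text{ for all }\pi\ne1,
\label{one}\\
\Gamma\text{ is ergodic}&\iff V(\pi)\ne\Q^d\text{ for all }\pi\ne1.
\label{all}
\end{align}

Let $\cN$ be the family of closed normal $Z(\Gamma)$-invariant subgroups of
$K$. It is closed under intersection, and its members are $\Gamma$-invariant
because $\Gamma\subseteq Z(\Gamma)$. For $N\in\cN$ let $N^\perp$ be the set of
$\pi\in\hat K$ that are trivial on $N$, which we identify with
$\widehat{K/N}$, and put
\[
E(N)=\bigcup_{\pi\in N^\perp,\ \pi\ne1}V(\pi).
\]
Thus the integer points of $E(N)$ are the $\bn$ for which $\alpha^{\bn}$ is not
ergodic on $K/N$.

\begin{lemma}\label{core}
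For every $\pi\in\hat K$ there is $M\in\cN$ such that $\pi\in M^\perp$ and
$V(\sigma)\supseteq V(\pi)$ for all $\sigma\in M^\perp$.
\end{lemma}

\begin{proof}
Take $M=\bigcap_{z\in Z(\Gamma)}\ker(z\pi)$. Since $\ker(z\pi)=z(\ker\pi)$, we
have $M\in\cN$, and clearly $\pi\in M^\perp$. Consider the finite tensor
products, including the empty one, of the representations $z\pi$,
$z\in Z(\Gamma)$, and their complex conjugates. Their matrix coefficients span
a self-adjoint unital algebra which separates the points of $K/M$, and so is
dense in $C(K/M)$. By the orthogonality in (B), any $\sigma\in M^\perp$ is
therefore a constituent of one such product $\rho$.

Suppose $\alpha^{\bn}$ fixes $\pi$. As it commutes with every $z$, it fixes
every $z\pi$, hence also $\rho$. It therefore permutes the finitely many
constituents of $\rho$, and some positive power of it fixes $\sigma$. Thus
$\bn\in V(\sigma)$.
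\end{proof}

\begin{lemma}\label{prod}
If $M,N\in\cN$ and $M^\perp\cap N^\perp=\{1\}$, then
$E(M\cap N)=E(M)\cup E(N)$.
\end{lemma}

\begin{proof}
The compact group $K/MN$ has no non-trivial irreducible representation, so
$MN=K$. Hence the natural map $K/(M\cap N)\to K/M\times K/N$ is a
$\Gamma$-equivariant isomorphism. By (C), each $\rho\in(M\cap N)^\perp$ equals
$\sigma\otimes\tau$ for a unique pair $(\sigma,\tau)\in M^\perp\times N^\perp$.
By uniqueness, an element of $\Gamma$ fixing $\rho$ fixes both $\sigma$ and
$\tau$, so $V(\rho)\subseteq V(\sigma)\cap V(\tau)$. If $\rho\neq1$, then
$\sigma\ne1$ or $\tau\ne1$, and so $V(\rho)\subseteq E(M)\cup E(N)$. The
opposite inclusion holds because $(M\cap N)^\perp$ contains $M^\perp$ and
$N^\perp$.
\end{proof}

\section{Raja's Theorem}

We can now prove the main result. Its chain condition holds whenever
$Z(\Gamma)$ has DCC on $K$, so it contains Raja's Theorem.

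\begin{theorem}\label{main}
Let $K$ be a compact group and let $\Gamma$ be generated by commuting
automorphisms $\alpha_1,\dots,\alpha_d$ of $K$. Suppose that $\Gamma$ is
ergodic and that every decreasing sequence of closed normal
$Z(\Gamma)$-invariant subgroups of $K$ is eventually constant. Then there are
finitely many proper subspaces $V_1,\dots,V_k$ of $\Q^d$ such that, for
$\bn\in\Z^d$,
\[
\alpha^{\bn}\text{ is ergodic}\iff\bn\notin V_1\cup\dots\cup V_k .
\]
In particular, $\alpha_1^{n_1}\cdots\alpha_d^{n_d}$ is ergodic for some
positive integers $n_1,\dots,n_d$.
\end{theorem}

The chain condition enters only in the following step.

\begin{proposition}\label{finite}
If every decreasing sequence in $\cN$ is eventually constant, then $E(\{e\})$
is a finite union of subspaces $V(\pi)$ with $\pi\ne1$.
\end{proposition}

\begin{proof}
Call $N\in\cN$ \emph{good} if $E(N)$ is a finite union of subspaces $V(\pi)$
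with $\pi\ne1$. The group $K$ is good, since $E(K)$ is empty. By the chain
condition there is a minimal good subgroup $N$. We claim that
$E(N)=E(\{e\})$.

If not, pick $v\in E(\{e\})\setminus E(N)$. Among the $\pi\ne1$ with
$v\in V(\pi)$, choose one for which $\dim V(\pi)$ is largest, and let $M$ be
the subgroup given for $\pi$ by Lemma \ref{core}. Every $\sigma\neq1$ in
$M^\perp$ satisfies $v\in V(\pi)\subseteq V(\sigma)$. This forces
$V(\sigma)=V(\pi)$, by the choice of $\pi$, and $\sigma\notin N^\perp$, because
$v\notin E(N)$. Hence $E(M)=V(\pi)$ and $M^\perp\cap N^\perp=\{1\}$. By Lemma
\ref{prod},
\[
E(M\cap N)=V(\pi)\cup E(N).
\]
So $M\cap N$ is good. It differs from $N$, since $v$ lies in $E(M\cap N)$ but
not in $E(N)$. This contradicts the minimality of $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{finite}, $E(\{e\})=V_1\cup\dots\cup V_k$, where
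$V_j=V(\pi_j)$ and $\pi_j\ne1$. Each $V_j$ is proper by (\ref{all}), and the
stated equivalence is (\ref{one}).

A proper subspace contains at most $T^{d-1}$ points of $\{1,\dots,T\}^d$,
because a non-trivial linear equation determines one coordinate from the
others. For $T>k$ we have $kT^{d-1}<T^d$, so some point of this cube lies in no
$V_j$.
\end{proof}

\begin{remark}
The same count shows that $\alpha^{\bn}$ is ergodic for all but a proportion at
most $k/T$ of the $\bn\in\{1,\dots,T\}^d$.
\end{remark}

\section{Some compact abelian groups}

Finally, we check that nothing more can be said about the subspaces in Theorem
\ref{main}, even for abelian $K$.

\begin{proposition}
Let $V_1,\dots,V_k$ be proper subspaces of $\Q^d$. There is an ergodic
$\Z^d$-action with DCC on a compact metrizable abelian group whose non-ergodic
elements are exactly the integer points of $V_1\cup\dots\cup V_k$.
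\end{proposition}

\begin{proof}
Put $\Lambda_j=V_j\cap\Z^d$, let $X$ be the disjoint union of the sets
$\Z^d/\Lambda_j$, and let $\Z^d$ act on $K=(\Z/2\Z)^X$ by shifts. The dual
group $\hat K=\bigoplus_j\F_2[\Z^d/\Lambda_j]$ is a finitely generated module
over the Noetherian ring $\F_2[\Z^d]$, so the action has DCC by duality.

Non-trivial characters correspond to non-empty finite subsets $F$ of $X$. Each
group $\Z^d/\Lambda_j$ is torsion-free, so no non-zero translation of it
preserves a non-empty finite set. The stabilizer of $F$ is therefore the
intersection of those $\Lambda_j$ for which $F$ meets $\Z^d/\Lambda_j$. Thus
$V(F)$ lies in some $V_j$, and $V(F)=V_j$ when $F$ is a single point of
$\Z^d/\Lambda_j$. Now apply (\ref{one}) and (\ref{all}).
\end{proof}

\end{document}
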